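\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\wt}{\widetilde}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tR}{\widetilde{\Rm}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}

\title[Ricci de Turck flow by doubling]
{A short construction of the Ricci de Turck flow on incomplete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marxen and Vertman proved that every Riemannian manifold of bounded curvature,
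complete or not, carries a Ricci de Turck flow that remains uniformly close to
the initial metric for a definite time. We give a short proof of their theorem,
including all derivative estimates. We cut off only the zeroth order term of the
equation and solve the resulting system on closed manifolds, so that no boundary
value problem occurs. One maximum principle argument controls the derivatives of
all orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the theorem}

Let $(M,\tg)$ be a smooth Riemannian $n$-manifold without boundary, not assumed
to be complete, and let $\tR$ be its curvature tensor. We look for metrics
$g=g(t)$ on $M$ that evolve by the Ricci de Turck flow
\begin{equation}\label{flow}
\p_t g_{ij}=-2\Ric_{ij}+\nabla_iV_j+\nabla_jV_i,\qquad g(0)=\tg .
\end{equation}
Here $V_i=g_{ik}g^{ab}(\Gamma^k_{ab}-\wt\Gamma^k_{ab})$. Symbols with a tilde
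belong to $\tg$ and those without to $g(t)$, except that norms $|\cdot|$ and open
balls $B(x,r)$ always refer to $\tg$. We say that $x\in M$ has \emph{depth at
least $\rho$} if $B(x,\rho')$ is relatively compact for every $\rho'<\rho$.
We prove the following result.

\begin{theo}\label{main}
There is $\ve=\ve(n)>0$ with the following property. Suppose that
$|\tR|^2\le k_0$, where $k_0>0$, and put $T=\ve^2/\sqrt{k_0}$. Then \eqref{flow}
has a smooth solution on $M\times[0,T]$ with
\begin{equation}\label{close}
|g(t)-\tg|\le \frac{\sqrt{k_0}}{2\ve}\,t .
\end{equation}
In particular, for every $\delta>0$,
\[
(1-\delta)\tg\le g(t)\le(1+\delta)\tg
\qquad\text{if }\ 0\le t\le\min\{T,\,2\ve\delta/\sqrt{k_0}\}.
\]
Suppose in addition that there are constants $C_m$ such that
\begin{equation}\label{hyp}
|\tn^m\tR|(x)\le \frac{C_m}{\rho^{m+2}}\qquad(m\ge1)
\end{equation}
whenever $0<\rho\le1$ and $x$ has depth at least $\rho$. Then there are constants
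$C'_m$ such that, for all such $x,\rho$ and all $t\in[0,T]$,
\begin{equation}\label{concl}
|\tn^m g|(x,t)\le\frac{C'_m}{\rho^m}\quad(m\ge1),\qquad
|\nabla^m\Rm|(x,t)\le\frac{C'_m}{\rho^{m+2}}\quad(m\ge0).
\end{equation}
\end{theo}

\begin{rem}
This contains the main theorem of Marxen and Vertman \cite[Theorem 1.1]{MV}. Their
hypothesis $|\tn^m\tR|\le C_m\rho^{-m}$ implies \eqref{hyp}, as $\rho\le1$.
Condition \eqref{hyp} is also necessary for \eqref{concl}, as one sees at $t=0$.
Constants in bounds for $m$-th derivatives depend on $m$, as they do in
\cite[Corollary 5.2]{MV}.
\end{rem}

For complete manifolds the existence statement is due to Shi \cite{Shi}. He solves
a Dirichlet problem on each domain of an exhaustion, up to a time independent of
the domain, and passes to a limit. The same scheme is used in \cite{Simon} and
\cite{SSS}. The proof in \cite{MV} takes over Shi's solution of the Dirichlet
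problem and his $C^0$ estimate, and then refines his interior estimates separately
for first, second and higher derivatives. Cai and Wang \cite{CW} recently treated
the complete case by a fixed point argument, based on tensor heat kernel bounds
and a Calder\'on--Zygmund inequality. There are also other ways to localize the
flow. Yang's local Ricci flow \cite{Yang}, worked out in detail by Xu \cite{Xu},
multiplies the whole right hand side by a cutoff function and is therefore
degenerate parabolic. Hochard \cite{Hochard} completes a domain conformally and
then applies Shi's theorem. \medskip

Our main point is to cut off \emph{only the term containing $\tR$} in the parabolic
form of \eqref{flow}. The truncated system is still strictly parabolic, and its
$C^0$ estimate involves the curvature only on the support of the cutoff function.
So we may close up a compact piece of $M$ in an arbitrary way: however large the
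curvature created by doing so, it does not affect the existence time. This
removes the Dirichlet problem and all boundary estimates from the proof. The
second simplification is a single scale invariant interior estimate,
Lemma \ref{interior}. It gives the continuation of the approximate solutions,
their convergence, and \eqref{concl}. \medskip

Several ingredients are borrowed. The differential inequality for $|g-\tg|^2$
appears, for a hyperbolic background, in Schn\"urer, Schulze and Simon
\cite[Lemma 2.2]{SSS}. Lemma \ref{interior} is a version of
\cite[Lemmas 4.1 and 4.2]{Shi} and of \cite[\S\S3--5]{MV}. Like these it is proved
by Bernstein's method, though with a sum in place of their products as the test
function. Lifting a local estimate by the exponential map is a standard device,
cf.\ \cite[\S13]{Ham}. Doubles of compact domains were used to construct Ricci
flows, under a positivity assumption on the curvature, by Cabezas-Rivas and
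Wilking \cite{CRW}. None of the results just mentioned is assumed below. \medskip

In \S\ref{review} we state the three classical facts that we do assume. In
\S\ref{zero} we introduce the truncated flow and estimate $g-\tg$, and in
\S\ref{higher} we estimate the derivatives of $g$. Theorem \ref{main} is proved in
\S\ref{proof-section}, and \S\ref{questions} records two questions. \medskip

\textit{Notation:} $A*B$ stands for a linear combination of $\tg$-contractions of
$A\otimes B$, with indices possibly permuted and with universal coefficients. Thus
$|A*B|\le c|A||B|$. Given a family of metrics $g(t)$, we write
\[
L=\p_t-g^{ab}\tn_a\tn_b,\qquad u_j=|\tn^j(g-\tg)|\quad(j\ge0).
\]
Note that $u_j=|\tn^jg|$ for $j\ge1$.

\section{Review of three classical facts}\label{review}

In \S\S\ref{review}--\ref{higher}, $(N,\tg)$ is any Riemannian $n$-manifold without
boundary. The first fact is the pointwise identity behind de Turck's trick
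\cite{DeT}, in the form computed in \cite[Lemma 2.1]{Shi}. It says that the
differential equation in \eqref{flow} is
\begin{equation}\label{parabolic}
Lg=Q+P,\qquad Q=g^{-1}*g^{-1}*\tn g*\tn g,\qquad P=g^{-1}*g*\tR ,
\end{equation}
where $Q$ and $P$ are symmetric $2$-tensors. The second fact is local solvability
of strictly parabolic systems on closed manifolds, see
\cite[Chapter 15, \S7]{Taylor}, \cite[Chapter 4]{Topping} or \cite{Huang}. We need
no information about the existence time.

\begin{theo}\label{local}
Let $N$ be closed and let $\mathcal O$ be an open subset of a tensor bundle $E$
over $N$. Let $a^{ij}(x,\sigma)$ be positive definite and $f(x,\sigma,p)\in E_x$,
both depending smoothly on $(x,\sigma)\in\mathcal O$ and $p\in T_x^*N\otimes E_x$.
Then for any smooth initial section with values in $\mathcal O$, the system
\[
\p_t\sigma=a^{ij}(x,\sigma)\tn_i\tn_j\sigma+f(x,\sigma,\tn\sigma)
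\]
has a unique smooth solution with values in $\mathcal O$ for a short time.
\end{theo}

The third fact combines the Gauss lemma with the Rauch and Hessian comparison
theorems \cite[Chapter 6]{Pet}. These concern Jacobi fields along radial geodesics
and require neither completeness nor an injectivity radius bound.

\begin{theo}\label{comparison}
Suppose that $B(x,1)$ is relatively compact and has sectional curvatures in
$[-1,1]$. Then $\exp_x$ is a local diffeomorphism from $\{v\in T_xN:|v|<1\}$ into
$B(x,1)$. With respect to $\exp_x^*\tg$, the smooth function $q(v)=|v|^2$ satisfies
\[
|\tn q|=2|v|,\qquad \tn^2q\le (2|v|\coth|v|)\,\exp_x^*\tg\le3\exp_x^*\tg .
\]
\end{theo}

\section{A priori estimate of \texorpdfstring{$g$}{g} along the truncated flow}
\label{zero}

Let $\chi:N\to[0,1]$ be smooth and put $K=\chi\tR$. The \emph{truncated flow} is
\begin{equation}\label{trunc}
Lg=Q+\chi P,\qquad g(0)=\tg .
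\end{equation}
It agrees with \eqref{flow} wherever $\chi=1$. Note that $\chi P=g^{-1}*g*K$.

We only consider solutions with $u_0\le\frac13$. For these, the eigenvalues of
$g^{-1}$ with respect to $\tg^{-1}$ lie in $[\frac34,\frac32]$. Hence there is
$c_0=c_0(n)\ge1$ with
\begin{equation}\label{Lg}
|Lg|\le c_0\,(u_1^2+|K|),
\end{equation}
and every time dependent tensor field $S$ satisfies
\begin{equation}\label{bochner}
L|S|^2=2\langle S,LS\rangle-2g^{ab}\langle\tn_aS,\tn_bS\rangle
\le2|S||LS|-\tfrac32|\tn S|^2 .
\end{equation}

\begin{lem}\label{C0}
Let $0<\ve\le1/(4c_0)$ and let $g$ be a smooth solution of \eqref{trunc} on
$N\times[0,\tau]$ with $u_0\le\ve$. Then
\begin{equation}\label{Lu0}
Lu_0^2\le-u_1^2+\frac{u_0}{2\ve}\,|K| .
\end{equation}
If $N$ is closed and $|K|^2\le k_0$, then \eqref{close} holds on $N\times[0,\tau]$.
\end{lem}

\begin{proof}
Take $S=g-\tg$ in \eqref{bochner}. Since $LS=Lg$, inequality \eqref{Lg} gives
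\[
Lu_0^2\le\frac{u_0}{2\ve}(u_1^2+|K|)-\frac32u_1^2,
\]
and \eqref{Lu0} follows. For the second claim fix $t$, and let $\mu$ be the maximum
of $u_0$ on $N\times[0,t]$. On this set $Lu_0^2\le\mu\sqrt{k_0}/(2\ve)$, and $u_0$
vanishes initially. The maximum principle gives
$\mu^2\le\mu\sqrt{k_0}\,t/(2\ve)$, which implies \eqref{close}.
\end{proof}

\section{A priori estimates of \texorpdfstring{$\tn^m g$}{the derivatives of g}
along the truncated flow}\label{higher}

Call a radius $r>0$ \emph{$m$-admissible} at $x\in N$ if $B(x,r)$ is relatively
compact and
\[
|\tn^s\tR|\le r^{-s-2},\quad |\tn^sK|\le r^{-s-2}
\qquad\text{on }B(x,r),\text{ for }0\le s\le m .
\]

\begin{lem}\label{interior}
There are constants $0<\ve(n)\le1/(4c_0)$ and $C(n,m)$ with the following property.
Let $g$ be a smooth solution of \eqref{trunc} on $N\times[0,\tau]$ with
$u_0\le\ve(n)$. If $m\ge1$ and $r$ is $m$-admissible at $x$, then
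\[
|\tn^mg|(x,t)\le C(n,m)\,r^{-m}\qquad\text{for all }t\in[0,\tau].
\]
\end{lem}

This $\ve=\ve(n)$ is the constant of Theorem \ref{main}. It does not depend on $m$,
and $C(n,m)$ does not depend on $\tau$. Before proving the lemma we derive the two
consequences that we need.

\begin{cor}\label{cor}
Let $g$ be as in Lemma \ref{interior}.
\begin{enumerate}
\item[(a)] For compact $Z\subset N$, each $|\p_t^l\tn^mg|$ is bounded on
$Z\times[0,\tau]$ by a constant that depends only on $l,m,Z$ and $(N,\tg,\chi)$.
\item[(b)] If $\chi\equiv1$, $|\tR|^2\le k_0$ and \eqref{hyp} holds, then
\eqref{concl} holds for $t\in[0,\tau]$, with $C_m'$ depending only on
$n,m,k_0,C_1,\dots,C_{m+2}$.
\end{enumerate}
\end{cor}

Both proofs use the following bookkeeping. Assign \emph{weights}
\[
0\ \text{ to }g\text{ and }g^{-1},\qquad k\ \text{ to }\tn^kg,\qquad
s+2\ \text{ to }\tn^s\tR\text{ and }\tn^sK .
\]
A \emph{monomial} is a $*$-product of such factors, and its weight is the sum of
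their weights. Since $\tn g^{-1}=g^{-1}*g^{-1}*\tn g$, the operator $\tn$ turns a
monomial of weight $p$ into a sum of monomials of weight $p+1$.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Given $m$, any sufficiently small $r$ is $m$-admissible at all points of $Z$,
so Lemma \ref{interior} bounds the spatial derivatives. Equation \eqref{trunc}
expresses all other derivatives in terms of these.

(b) With $C_0=\sqrt{k_0}$, the bound \eqref{hyp} also holds for $m=0$. Let $x$ have
depth at least $\rho$, where $\rho\le1$. Every point of $B(x,\rho/2)$ has depth at
least $\rho/2$, so $|\tn^s\tR|\le C_s(2/\rho)^{s+2}$ on that ball. Therefore
\[
r=\tfrac12\rho\,\max\{1,C_0,\dots,C_m\}^{-1/2}
\]
is $m$-admissible at $x$, and Lemma \ref{interior} gives the first bound in
\eqref{concl}. It follows that every monomial of weight $p$ is $O(\rho^{-p})$ at
$x$. The tensor $G=\Gamma-\wt\Gamma=g^{-1}*\tn g$ has weight one, and
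\[
\Rm=g*\tR+g*\tn G+g*G*G,\qquad \nabla S=\tn S+G*S
\]
for any tensor field $S$. So $\nabla^m\Rm$ is a sum of monomials of weight $m+2$,
which gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interior}]
The equation and the assertion are invariant under replacing $\tg$ and $g(t)$ by
$r^{-2}\tg$ and $r^{-2}g(r^2t)$, so we may assume $r=1$. By Theorem
\ref{comparison} we may pull back $\tg$, $g$ and $\chi$ by $\exp_x$. From now on we
work on the unit ball of $T_xN$, and we must bound $u_m$ at the origin. Put
\[
D_j=\{v:|v|\le2^{-j}\},\qquad \theta_0=1,\qquad
\theta_j=\max\{1,u_1,u_2^{1/2},\dots,u_j^{1/j}\}.
\]

\noindent\textbf{Step 1: An evolution inequality for $u_j^2$.} We claim that for
$0\le j\le m$
\begin{equation}\label{Luj}
Lu_j^2\le-u_{j+1}^2+c(n,j)\,\theta_j^{2j+2},
\end{equation}
with constants independent of the choice of $\ve\le1/(4c_0)$. For $j=0$ this
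follows from \eqref{Lu0}, since $u_0\le\ve$ and $|K|\le1$. Commuting derivatives
gives, for any tensor field $S$,
\[
L\tn S=\tn LS+\tn g^{-1}*\tn^2S+g^{-1}*\tR*\tn S+g^{-1}*\tn\tR*S .
\]
Starting from \eqref{trunc}, we find by induction that $L\tn^jg$ is a sum of
monomials of weight $j+2$, whose factors carry at most $j+1$ derivatives on $g$ and
at most $j$ derivatives on $\tR$ or $K$.

Let $1\le j\le m$. In each of these monomials $\tn^{j+1}g$ occurs at most once,
because $2(j+1)>j+2$. Any other factor, of weight $p$ say, has norm at most
$c(n)\theta_j^p$. Hence $|L\tn^jg|\le c\,(\theta_ju_{j+1}+\theta_j^{j+2})$ with
$c=c(n,j)$. As $u_j\le\theta_j^j$, inequality \eqref{bochner} yields
\[
Lu_j^2\le-\tfrac32u_{j+1}^2+2c\,\theta_j^{j+1}u_{j+1}+2c\,\theta_j^{2j+2}
\le-u_{j+1}^2+(2c^2+2c)\,\theta_j^{2j+2}.
\]
This proves \eqref{Luj}. \medskip

We now show by induction on $j\le m$ that $\theta_j$ is bounded on
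$D_{j+1}\times[0,\tau]$ in terms of $n$ and $j$. The case $j=m$ proves the lemma,
and the case $j=0$ is trivial. So let $j\ge1$, and assume that $\theta_{j-1}$ is
bounded in this way on $D_j\times[0,\tau]$. All estimates below are on this compact
set. \medskip

\noindent\textbf{Step 2: Localization.} Put
\[
\xi=4^{-j}-q,\qquad w=\xi^2u_j^2,\qquad W=\max_{D_j\times[0,\tau]}w .
\]
We have $0\le\xi\le1$, and Theorem \ref{comparison} gives $|\tn\xi|\le1$ and
$L\xi^2\le2\xi g^{ab}\tn_a\tn_bq\le9n$. Consequently
\begin{align*}
Lw&=\xi^2Lu_j^2+u_j^2L\xi^2-2g^{ab}\,\tn_a\xi^2\,\tn_bu_j^2\\
&\le\xi^2Lu_j^2+9n\,u_j^2+12\,\xi u_ju_{j+1}\\
&\le c(n,j)\,\xi^2\theta_j^{2j+2}+(9n+36)\,u_j^2 ,
\end{align*}
by \eqref{Luj} and $12\xi u_ju_{j+1}\le\xi^2u_{j+1}^2+36u_j^2$. Moreover
\[
\xi^2\theta_j^{2j+2}\le\theta_{j-1}^{2j+2}+\xi^2u_j^{2/j}u_j^2
\le\theta_{j-1}^{2j+2}+W^{1/j}u_j^2 .
\]
Using the bound on $\theta_{j-1}$, both here and in \eqref{Luj} for $j-1$, we find
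a constant $b_j=b_j(n)>0$ such that
\begin{equation}\label{pair}
Lw\le A\,(1+u_j^2),\qquad Lu_{j-1}^2\le b_j-u_j^2,
\qquad\text{where }A=b_j(1+W^{1/j}).
\end{equation}
Since $\theta_0=1$, the constant $b_1$ does not depend on $\ve$. We now fix
\[
\ve(n)=\min\Bigl\{\frac1{4c_0},\frac1{2\sqrt{b_1}}\Bigr\}.
\]

\noindent\textbf{Step 3: The maximum principle.} By \eqref{pair}, the function
$F=w+2Au_{j-1}^2$ satisfies
\[
LF\le A\,(1+2b_j-u_j^2).
\]
Consider a point where $F$ attains its maximum on $D_j\times[0,\tau]$. If it lies
in $\p D_j\times[0,\tau]$ or in $D_j\times\{0\}$, then $w=0$ there. Otherwise
$LF\ge0$ at that point, and so $w\le u_j^2\le1+2b_j$ there. In both cases
\begin{equation}\label{W}
W\le\max F\le1+2b_j+2b_j\,(1+W^{1/j})\max u_{j-1}^2 .
\end{equation}
If $j=1$, then $2b_1\max u_0^2\le2b_1\ve^2\le\frac12$, and \eqref{W} gives
$W\le3+4b_1$. If $j\ge2$, then $u_{j-1}$ is bounded by the induction hypothesis and
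$1/j<1$, so \eqref{W} again bounds $W$ in terms of $n$ and $j$. Since
$\xi\ge4^{-j-1}$ on $D_{j+1}$, this bounds $u_j$, and hence $\theta_j$, on
$D_{j+1}\times[0,\tau]$. The induction is complete.
\end{proof}

\section{Proof of existence and regularity}\label{proof-section}

Let $\ve=\ve(n)$ be as in Lemma \ref{interior}, and let $T=\ve^2/\sqrt{k_0}$. For
$t\le T$, the right hand side of \eqref{close} is at most $\ve/2$.

\subsection{The truncated flow on a closed manifold}

The next statement assumes nothing about the curvature outside the support of
$\chi$.

\begin{pro}\label{closed}
Let $(N,\tg)$ be closed and suppose that $|\chi\tR|^2\le k_0$. Then \eqref{trunc}
has a smooth solution on $N\times[0,T]$ that satisfies \eqref{close}.
\end{pro}

\begin{proof}
Apply Theorem \ref{local} to the set $\mathcal O$ of symmetric $2$-tensors $\sigma$
with $|\sigma-\tg|<\ve$. Let $g$ be the maximal solution of \eqref{trunc} with
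values in $\mathcal O$, and let $[0,\tau)$ be its interval of existence. By Lemma
\ref{C0} it satisfies \eqref{close}, so it suffices to show that $\tau>T$.

Suppose that $\tau\le T$. Corollary \ref{cor}(a), applied with $Z=N$ on each
interval $[0,\tau']$, $\tau'<\tau$, bounds every derivative of $g$ on
$N\times[0,\tau)$. Hence $g$ extends smoothly to $t=\tau$, and
$|g(\tau)-\tg|\le\ve/2$ by \eqref{close}. By Theorem \ref{local} we can solve the
same equation, with the same $\tg$ and $\chi$, starting from $g(\tau)$. The two
solutions join smoothly, because the equation determines all time derivatives from
the spatial ones. This contradicts the maximality of $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{main} by doubling}

Let $U_1\subset U_2\subset\cdots$ be relatively compact open sets with union $M$.
For each $k$ choose a smooth, compactly supported $\chi_k:M\to[0,1]$ that equals
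$1$ on $U_k$. Choose also a compact domain $\Omega_k\subset M$ with smooth, possibly
empty, boundary whose interior contains $\supp\chi_k$. A suitable sublevel set of a
smooth proper function $M\to[0,\infty)$ will do.

The double $N_k$ of $\Omega_k$ is a closed manifold. Regard $\Omega_k$ as one half
of $N_k$ and extend $\chi_k$ by zero. By a partition of unity, $N_k$ has a smooth
metric $\tg_k$ that equals $\tg$ near $\supp\chi_k$. Whatever $\tg_k$ is elsewhere,
\[
|\chi_k\Rm(\tg_k)|_{\tg_k}^2\le k_0\qquad\text{on }N_k .
\]
Proposition \ref{closed} therefore gives a solution $g_k$ of the truncated flow of
$(N_k,\tg_k,\chi_k)$ on $[0,T]$. On $U_k$ we have $\chi_k=1$ and $\tg_k=\tg$. So on
$U_k\times[0,T]$ the family $g_k$ solves \eqref{flow} and satisfies \eqref{close}.

Fix $i$, and apply Corollary \ref{cor}(a) on the manifold $(U_i,\tg)$, with
$\chi\equiv1$, to the solutions $g_k$ with $k\ge i$. Each of their derivatives is
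bounded on compact subsets of $U_i\times[0,T]$, uniformly in $k$. By the
Arzel\`a--Ascoli theorem, a diagonal subsequence converges with all derivatives on
compact subsets of $M\times[0,T]$. The limit $g$ satisfies \eqref{close}. Hence it
is a smooth family of metrics with $u_0\le\ve/2$, and it solves \eqref{flow}.
Finally, if \eqref{hyp} holds, then Corollary \ref{cor}(b) on $(M,\tg)$ gives
\eqref{concl}. \qed

\section{Open questions}\label{questions}

Like \cite[Theorem 1.1]{MV}, Theorem \ref{main} makes no claim of uniqueness. The
construction leaves two questions.
\begin{enumerate}
\item For which incomplete manifolds is the limit $g$ independent of the cutoff
functions $\chi_k$ and the metrics $\tg_k$?
\item When does it agree with the limit of Dirichlet solutions used in \cite{MV}?
\end{enumerate}

\end{document}
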